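\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LC}{\operatorname{LC}}

\title{Robust implementation under a common prior\\ with interdependent values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which social choice functions can one finite mechanism deliver in every equilibrium of every common prior information structure? With private values, the answer is secure implementation. We give an answer for interdependent values and quasi-linear payoffs. Call values \emph{separating} if, under each non-degenerate prior, some agent has two types whose expected valuations are at least a fixed distance apart. If values are separating and some function has strict ex post incentives, the implementable functions are exactly those that are ex post incentive compatible, non-bossy, outcome-rectangular, and \emph{mimic-proof}, a new monotonicity condition. They are dense among the ex post incentive compatible functions. If values are not separating, no function with strict ex post incentives is implementable. In the linear auction model with $n$ bidders, the efficient allocation is thus virtually implementable for each degree of interdependence $\gamma\in[0,1)$. Without a common prior, the known bound is $\gamma<1/(n-1)$.
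\end{abstract}

\section{Introduction}

A designer may accept that agents share a prior without knowing what it is, what the agents observe, or which equilibrium they play. What can this designer guarantee? With private values, the answer is the class of securely implementable social choice functions (SCFs) (Saijo et al., 2007; Adachi, 2014). Velez and Brown (2019) enlarge the class by discarding empirically implausible equilibria. Their methods rely on dominant strategies, and they leave interdependent values as an open question.

For interdependent values, the general theory of robust full implementation drops the common prior (Bergemann and Morris, 2009a,b, 2011). It finds that interdependence must be small. If bidder~$i$ values an object at $\theta_i+\gamma\sum_{j\neq i}\theta_j$, even approximate efficiency requires $\gamma<1/(n-1)$. Bergemann and Morris (2008) showed that a common prior can relax such bounds, for the direct mechanism of a particular public good problem. To our knowledge, no general characterization under a common prior is available.

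This paper provides one. An agent responds to its expected valuation, which depends on both its type and its beliefs. A mechanism cannot tell two types apart if their beliefs offset the difference between them. A common prior limits how far this can happen for all agents at once. We call values \emph{separating} if no non-degenerate prior comes close to offsetting all these differences.

Theorem~\ref{thm:nec} gives necessary conditions. An implementable SCF is ex post incentive compatible. It has the two further properties that appear in secure implementation, non-bossiness and the outcome-rectangular property. It is also \emph{mimic-proof}, a monotonicity condition that has no force with private values. If the SCF responds to every unilateral change of report, values must be separating. Theorem~\ref{thm:suf} is the converse. If values are separating and some SCF has strict ex post incentives, the four properties suffice. Implementation is exact, the mechanism is finite, two agents are enough, and all mixed equilibria are covered.

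Two consequences stand out. First, there is a dichotomy (Corollary~\ref{cor:dich}). When strict ex post incentives are feasible, either every ex post incentive compatible SCF is a limit of implementable ones, or no SCF with strict incentives is implementable. Second, strong interdependence need not be an obstacle (Proposition~\ref{prop:one}). The efficient auction is virtually implementable when each bidder's value is its own type plus any non-decreasing function of the sum of all types, however steep.

The difficulty in the proof is the following. With separating values, rounds of announcements reveal the state with high probability, but only if very little is at stake, and with some error. We use these rounds as an audit of the agents' reports. Side bets trigger the audit with a probability at most proportional to the probability of a lie. Lies, in turn, survive only at the rate at which the audit errs. The probability of a lie is then at most a fraction of itself, so it is zero.

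Sec.~\ref{sec:model} presents the model and Sec.~\ref{sec:results} the results. Sec.~\ref{sec:disc} discusses behavior, the size of transfers, earlier work, and what remains open. Proofs omitted from the text are in the appendix.

\section{Model}\label{sec:model}

The agents are $N:=\{1,\dots,n\}$, with $n\geq2$. The set of alternatives~$Z$ and the set of states $\Theta:=\prod_i\Theta_i$ are finite. An \emph{outcome} is a pair $y=(x,t)\in Y:=\Delta(Z)\times\R^n$, consisting of a lottery and transfers. Agent~$i$'s payoff at state~$\theta$ is
\[\pi_i(y|\theta):=v_i(\theta)\cdot x+t_i.\]
The \emph{valuation} $v_i(\theta)$ may depend on all types. Without loss of generality it lies in $V:=\{w\in\R^Z:\sum_zw_z=0\}$, which has the Euclidean norm.

An SCF is a function $g:\Theta\to Y$. A \emph{mechanism} $(M,\varphi)$ has finite message sets~$M_i$ and an outcome function $\varphi:M\to Y$, which we extend to mixed messages by taking expectations. An \emph{information structure} consists of finite signal sets~$S_i$ and a common prior on $\Theta\times\prod_iS_i$. Agent~$i$ observes its type and its signal. Each mechanism has a Bayesian Nash equilibrium (BNE) under each information structure.

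\begin{definition}
A mechanism \emph{implements}~$g$ if $\varphi(m)=g(\theta)$ with probability one in each BNE of each information structure. If some mechanism does so, $g$ is \emph{implementable}. A limit of implementable SCFs is \emph{virtually implementable}.
\end{definition}

For $\mu\in\Delta(\Theta\times M)$, let~$\E_i$ denote expectation conditional on $(\theta_i,m_i)$. We call~$\mu$ \emph{obedient} if, for each~$i$, each $(\theta_i,m_i)$ with positive probability, and each~$m_i'$,
\begin{equation}\label{eq:ob}
\E_i\big[\pi_i(\varphi(m_i',m_{-i})|\theta)-\pi_i(\varphi(m)|\theta)\big]\leq0.
\end{equation}
Each BNE induces an obedient distribution. Each obedient distribution is induced by a BNE, with messages as signals (Forges, 1993; Bergemann and Morris, 2008). So a mechanism implements~$g$ if and only if $\varphi(m)=g(\theta)$ on the support of each obedient distribution.

From now on, a \emph{prior} is an element $p\in\Delta(\Theta)$. The degenerate prior at state~$a$ is~$[a]$. If $p(\theta_i)>0$, the \emph{interim valuation} of~$\theta_i$ is $v_i^p(\theta_i):=\E_p[v_i(\theta)|\theta_i]$. A prior is \emph{pooling} if, for each agent, all types with positive probability have the same interim valuation.

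\begin{definition}
Values are \emph{separating} if there is $d>0$ such that, under each non-degenerate prior, some agent has two types with positive probability whose interim valuations are at distance at least~$d$.
\end{definition}

\begin{lemma}\label{lem:sep}
Values are separating if and only if the following hold.
\begin{enumerate}
\item[(S1)] Each pooling prior is degenerate.
\item[(S2)] For each $a\in\Theta$, if a prior~$q$ has $v_i^q(\theta_i)=v_i(a)$ for each~$i$ and each $\theta_i\neq a_i$ with $q(\theta_i)>0$, then $q=[a]$.
\end{enumerate}
\end{lemma}

For an SCF~$g$ and $a\in\Theta$, let $B_i(a):=\{\tau_i:g(\tau_i,a_{-i})=g(a)\}$ and $B(a):=\prod_iB_i(a)$. The SCF is
\begin{enumerate}
\item \emph{ex post incentive compatible} (EPIC) if $\pi_i(g(\theta)|\theta)\geq\pi_i(g(\tau_i,\theta_{-i})|\theta)$ for each $i$, $\theta$, and~$\tau_i$, and \emph{strictly EPIC} if the inequality is strict whenever $\tau_i\neq\theta_i$;
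\item \emph{non-bossy} if these two payoffs differ whenever $g(\tau_i,\theta_{-i})\neq g(\theta)$;
\item \emph{outcome-rectangular} if it is constant on each~$B(a)$;
\item \emph{strictly responsive} if $B(a)=\{a\}$ for each~$a$.
\end{enumerate}
A strictly EPIC SCF has all these properties. For our last property, let
\[\LC_i(a):=\{y\in Y:\pi_i(y|\tau_i,a_{-i})\leq\pi_i(g(a)|\tau_i,a_{-i})\text{ for each }\tau_i\in B_i(a)\}.\]

\begin{definition}
A prior~$q$ \emph{mimics}~$a$ if, for each~$i$, each type $\theta_i\notin B_i(a)$ with $q(\theta_i)>0$ weakly prefers~$g(a)$ to each outcome in $\LC_i(a)$ at its interim valuation. The SCF is \emph{mimic-proof} if, for each~$a$, each prior that mimics~$a$ has its support in~$B(a)$.
\end{definition}

Suppose that everybody behaves as if the state were~$a$. Mimic-proofness says that if some types would change the outcome by telling the truth, then one of them can be induced to come forward.

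\section{Results}\label{sec:results}

\subsection{The necessity of ex post incentives}

Implementation allows equilibrium strategies to vary with the information structure. Nevertheless, each implementing mechanism has an ex post equilibrium in which every deviation that changes the outcome is strictly costly.

\begin{lemma}\label{lem:expost}
Let $(M,\varphi)$ implement~$g$. There are $\sigma_i(\theta_i)\in\Delta(M_i)$ such that, at each~$\theta$:
\begin{enumerate}
\item $\varphi(m)=g(\theta)$ on the support of $\prod_i\sigma_i(\theta_i)$;
\item for each~$i$ and~$m_i$, the outcome $\varphi(m_i,\sigma_{-i}(\theta_{-i}))$ either equals~$g(\theta)$ or is strictly worse than~$g(\theta)$ for~$i$ at~$\theta$.
\end{enumerate}
\end{lemma}

Strict incentives survive small changes in beliefs. This is the source of all our necessary conditions.

\subsection{Two auctions}

A seller has one object, which it may keep. Bidder~$i$ values it at $u_i(\theta)=\theta_i+\gamma\sum_{j\neq i}\theta_j$. Prices are paid upon receiving the object.

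\begin{example}[The role of the common prior]\label{ex:prior}
Let $n=3$, $\gamma=3/4$, and $\Theta_i=\{0,1\}$. At reports~$a$, each bidder~$i$ with $a_i=1$ receives the object with probability~$1/3$, at price $1/2+\gamma\sum_{j\neq i}a_j$. This SCF is strictly EPIC.

Its direct mechanism fails. With complete information at $(1,0,0)$, the reports $(0,1,0)$ are a strict Nash equilibrium: values are $(1,3/4,3/4)$ and prices are $(5/4,1/2,5/4)$.

Without a common prior, every mechanism fails. Let type~1 be sure that its rivals have type~0. Let type~0 believe that each rival independently has type~1 with probability~$2/3$. Both types have expected value~1, so there is an equilibrium in which play does not depend on types.

No common prior generates such beliefs. Under a pooling prior,
\[0=\sum_i\operatorname{Cov}(\theta_i,u_i)=\tfrac14\sum_i\Var(\theta_i)+\tfrac34\Var\Big(\sum_i\theta_i\Big),\]
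so the prior is degenerate. Proposition~\ref{prop:one} shows that the SCF is implementable.
\end{example}

\begin{example}[Mimicry]\label{ex:mimic}
Let $n=2$, $\gamma=1/2$, $\Theta_1=\{0,1\}$, and $\Theta_2=\{0,2\}$. If $a_1=0$, there is no trade. If $a_1=1$, bidder~1 receives the object with probability~$1/2$, at price $(1+a_2)/2$. If in addition $a_2=2$, bidder~2 receives it with probability~$1/2$, at price~$3/2$. This SCF is EPIC, non-bossy, and outcome-rectangular. It is not mimic-proof. Indeed, $B(0,2)=\{0\}\times\Theta_2$ and $u_1(1,0)=u_1(0,2)$, so the degenerate prior at $(1,0)$ mimics $(0,2)$.
\end{example}

\subsection{Full implementation for all common priors}

\subsubsection{A necessary condition}

\begin{theorem}[Necessity]\label{thm:nec}
Each implementable SCF is EPIC, non-bossy, outcome-rectangular, and mimic-proof. If a strictly responsive SCF is implementable, then it is strictly EPIC and values are separating.
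\end{theorem}

\subsubsection{A sufficient condition}

\begin{theorem}[Sufficiency]\label{thm:suf}
Suppose that values are separating and some SCF is strictly EPIC. Then each SCF that is EPIC, non-bossy, outcome-rectangular, and mimic-proof is implementable.
\end{theorem}

The construction has two ingredients. The first is an \emph{audit}, a mechanism that learns the state with high probability, uniformly over information structures.

\begin{lemma}\label{lem:audit}
Assume (S1) and let $\delta>0$. There are a mechanism $(\mathcal L,\varphi^0)$, a function $\hat\theta:\mathcal L\to\Theta$, and $\psi>0$ with the following property. Suppose that, under $\nu\in\Delta(\Theta\times\mathcal L)$, no agent gains more than~$\psi$ in expectation by replacing its message~$\ell_i$ with a function of $(\theta_i,\ell_i)$. Then $\nu(\hat\theta(\ell)\neq\theta)\leq\delta$.
\end{lemma}

One cannot simply select $g(\hat\theta)$, since the stakes would then far exceed~$\psi$. The second ingredient detects false reports without disturbing true ones. An outcome~$y$ is \emph{safe for~$i$ at~$a_{-i}$ under~$g$} if
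\[\pi_i(y|\tau_i,a_{-i})<\pi_i(g(\tau_i,a_{-i})|\tau_i,a_{-i})\quad\text{for each }\tau_i\in\Theta_i.\]

\begin{lemma}\label{lem:test}
Let~$g$ be EPIC, non-bossy, and mimic-proof. For each $a$, $i$, and $\theta_i\notin B_i(a)$, there is a \emph{test outcome} $y_i(\theta_i,a)$, safe for~$i$ at~$a_{-i}$ under~$g$, such that the gains $G_i(\theta,a):=\pi_i(y_i(\theta_i,a)|\theta)-\pi_i(g(a)|\theta)$ satisfy
\begin{equation}\label{eq:test}
\sum_{i:\,\theta_i\notin B_i(a)}G_i(\theta,a)>0\quad\text{for each }\theta\notin B(a).
\end{equation}
\end{lemma}

For a strictly EPIC SCF, the mechanism works as follows. Each agent reports a type and may, for a small fee, claim a test outcome. Each agent may also bet that somebody else makes a claim. Bets trigger the audit, and their stakes outweigh any interest that the bettor has in whether it is run. In the audit, an agent's report matters only through a small fine for disagreeing with~$\hat\theta$.

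With a common prior, the incentive constraints of different agents can be added. By~\eqref{eq:test}, lies then produce claims, and claims produce bets. So almost all lies are audited, and they persist only to the extent that the audit errs. Conversely, bets are profitable only if there are claims, and claims only if there are lies. If~$\lambda$ is the probability of a lie and~$F$ that of an audit, we obtain
\[\lambda=O(\delta F)\quad\text{and}\quad F=O(\lambda),\]
with constants that do not depend on the audit. For small~$\delta$, both probabilities are zero.

For a general SCF~$g$, we first implement a nearby strictly EPIC SCF. Its mechanism then serves as an appeal procedure for the direct mechanism of~$g$. In equilibrium, nobody appeals.

\begin{remark}\label{rem:strict}
Let values be separating. A strictly EPIC SCF exists if values are private. It also exists if the subspaces $V_i:=\operatorname{span}v_i(\Theta)$ are linearly independent, as in auctions without externalities in which the seller may keep any of the goods.

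In the first case, let $w(a):=\sum_jv_j(a)$. In the second, choose $w(a)\in V$ whose orthogonal projection on each~$V_i$ is~$v_i(a)$. For small $r>0$, add $rw(a)$ to the uniform lottery and charge agent~$i$ the amount $r\|v_i(a)\|^2/2$. Against truthful opponents, its payoff is a constant minus $r\|v_i(a_i,\theta_{-i})-v_i(\theta)\|^2/2$. By (S1), $v_i(\cdot,\theta_{-i})$ is one-to-one, so truth is uniquely optimal.
\end{remark}

\subsubsection{Exact and virtual implementation}

The two theorems immediately give the following characterizations.

\begin{corollary}[Exact implementation]\label{cor:char}\
\begin{enumerate}
\item In any environment, a strictly responsive SCF is implementable if and only if it is strictly EPIC and mimic-proof and values are separating.
\item If values are separating and some SCF is strictly EPIC, an SCF is implementable if and only if it is EPIC, non-bossy, outcome-rectangular, and mimic-proof.
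\end{enumerate}
\end{corollary}

Call an SCF \emph{interior} if each of its lotteries has full support.

\begin{corollary}[Dichotomy]\label{cor:dich}
Suppose that some SCF is strictly EPIC. These statements are equivalent.
\begin{enumerate}
\item Values are separating.
\item Each interior and strictly EPIC SCF is implementable.
\item Each EPIC SCF is virtually implementable.
\item Some strictly EPIC SCF is implementable.
\end{enumerate}
\end{corollary}

\begin{proof}
($1\Rightarrow2$) Let~$g$ be interior and strictly EPIC. For each small $w\in V$, adding~$w$ to the lottery of~$g(a)$ and charging agent~$i$ the amount $v_i(a)\cdot w$ gives an outcome in $\LC_i(a)$. So if~$q$ mimics~$a$, then $v_i^q(\theta_i)=v_i(a)$ for each $\theta_i\neq a_i$ with positive probability. By (S2), $g$ is mimic-proof, and Theorem~\ref{thm:suf} applies.

($2\Rightarrow3$) Mixing a strictly EPIC SCF with the uniform lottery gives an interior one,~$h$. If~$g$ is EPIC, $(1-\eta)g+\eta h$ is interior and strictly EPIC for each $\eta\in(0,1)$.

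($3\Rightarrow4$) The set of strictly EPIC SCFs is open and non-empty.

($4\Rightarrow1$) This follows from Theorem~\ref{thm:nec}.
\end{proof}

\subsubsection{The efficient auction}

Values are \emph{one-dimensional} if types are real numbers and $v_i(\theta)=u_i(\theta)e_i+k_i$, where~$u_i$ is real-valued and $e_i\neq0$ and~$k_i$ are fixed vectors. This covers single-object auctions and the usual public good problems.

\begin{proposition}\label{prop:one}
Let values be one-dimensional.
\begin{enumerate}
\item A strictly EPIC SCF is implementable if and only if values are separating.
\item Values are separating if there are weights $\omega_i>0$ such that, whenever $\theta\neq\tau$,
\begin{equation}\label{eq:mono}
\sum_i\omega_i(\theta_i-\tau_i)(u_i(\theta)-u_i(\tau))>0.
\end{equation}
\item If $u_i(\theta)=\theta_i+\gamma\sum_{j\neq i}\theta_j$ and each~$\Theta_i$ contains $\{0,1\}$, values are separating if and only if $-1/(n-1)<\gamma<1$.
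\end{enumerate}
\end{proposition}

Consider a single-object auction with $u_i(\theta)=\theta_i+\Phi(\sum_j\theta_j)$, where~$\Phi$ is non-decreasing. Up to scale, this includes the linear model with $0\leq\gamma<1$. Inequality~\eqref{eq:mono} holds with equal weights. Give the object to the highest type, with ties broken by index, and charge the winner its value at the lowest type with which it would still win. This SCF is efficient and EPIC. By Remark~\ref{rem:strict} and Corollary~\ref{cor:dich}, it is virtually implementable. So for each $\eta>0$, one finite mechanism allocates efficiently with probability at least $1-\eta$, at every state that occurs, in every equilibrium of every information structure.

Bergemann and Morris (2008) found the interval in statement~3 for the direct mechanism of their public good problem. On these finite type spaces, Proposition~\ref{prop:one} shows that the interval is a property of the values. Inside it, every strictly EPIC SCF is implementable. Outside it, none is, by any finite mechanism.

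\subsection{Secure implementation}

Suppose that values are private and distinct types have distinct valuations. Then the hypotheses of Theorem~\ref{thm:suf} hold. Each EPIC and non-bossy SCF is mimic-proof, because a type $\theta_i\notin B_i(a)$ strictly prefers $g(\theta_i,a_{-i})\in\LC_i(a)$ to~$g(a)$, whatever it believes. Corollary~\ref{cor:char} thus reduces to the conditions of Saijo et al.\ (2007): strategy-proofness, non-bossiness, and the outcome-rectangular property.

Interdependence changes this picture in two ways. Mimic-proofness becomes an additional restriction (Example~\ref{ex:mimic}). Moreover, direct mechanisms, which suffice for secure implementation, are no longer enough (Example~\ref{ex:prior}).

\section{Discussion and concluding remarks}\label{sec:disc}

\subsection{Payoff-monotone behavior and learning}

The approximate payoff-monotone equilibria (APME) used by Velez and Brown (2019) form a non-empty subset of the BNE. Our mechanisms therefore fully implement in APME for every common prior. Theorem~\ref{thm:nec} does not carry over, since they show that the outcome-rectangular property is not necessary for APME. Pooling remains an obstacle, however. If~$p$ is pooling, all types can play the same APME of the complete information game with valuations $\E_p[v_i]$. An SCF that is fully implemented in APME for~$p$ is thus constant on $\supp(p)$.

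Our guarantees also extend to behavior out of equilibrium. For any $\mu\in\Delta(\Theta\times M)$, let $\operatorname{Reg}_i(\mu)$ be the most that agent~$i$ gains in expectation by replacing its message with a function of $(\theta_i,m_i)$. Integrating inequality~\eqref{eq:dual} in the appendix shows that each implementing mechanism has a constant~$\kappa_0$ such that
\[\mu(\varphi(m)\neq g(\theta))\leq\kappa_0\sum_i\operatorname{Reg}_i(\mu).\]
Suppose that the mechanism is played repeatedly and each type uses a learning rule with vanishing internal regret (Hart and Mas-Colell, 2000). Then the frequency of wrong outcomes vanishes along any sequence of states.

\subsection{The size of transfers}

Our bets involve large transfers off the equilibrium path. For strictly responsive SCFs, the device of Abreu and Matsushima (1992) scales them down.

\begin{proposition}\label{prop:small}
Let~$g$ be strictly responsive and implementable. For each $d>0$, it is implemented by a mechanism whose transfer vectors all lie within~$d$ of the convex hull of those of~$g$.
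\end{proposition}

In particular, if~$g$ uses no money, arbitrarily small transfers suffice.

\subsection{Other implementation approaches}

Several papers relax the belief-free bounds by other means. Artemov et al.\ (2013) restrict first-order beliefs. Oll\'ar and Penta (2017, 2023) use known moment conditions or common belief in identical distributions. M\"uller (2016) uses dynamic mechanisms and forward induction. Our mechanisms are static, and all common priors are admitted. Under complete information, Banerjee et al.\ (2025) show that Maskin monotonicity characterizes implementation in correlated equilibrium with transfers, and they draw the connection with regret-based learning.

Our arguments adapt several known ideas. Condition (S1) is a version, with one valuation for each agent, of the separability of securities in DeMarzo and Skiadas (1999) and Ostrovsky (2012). The audit combines the announcements of Geanakoplos and Polemarchakis (1982), the mean-square argument of Aaronson (2005), and rapidly declining stakes as in Bergemann and Morris (2009b). Lemma~\ref{lem:expost} uses the duality method of Hart and Schmeidler (1989), Nau and McCardle (1990), and Myerson (1997). It parallels the result of Viossat (2008) that a unique correlated equilibrium is quasi-strict. Test outcomes go back to Maskin (1999), and~\eqref{eq:mono} is the monotonicity condition of Rosen (1965). That a common prior bounds the spread of rare behavior is an insight of Kajii and Morris (1997). What is new here is the characterization, and the system of claims, bets, and appeals that turns an approximate audit into exact implementation.

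\subsection{Conclusion}

Under a common prior, the obstacle to robust full implementation is the existence of priors that pool, or nearly pool, the agents' interim valuations. Strong interdependence need not create such priors.

The characterization leaves one case open: SCFs that are not strictly responsive, in environments that are not separating or have no strictly EPIC SCF. There we have only the necessary conditions of Theorem~\ref{thm:nec}. We also assume finite type spaces and do not balance the budget off the equilibrium path. Finally, our mechanisms are large, and it would be useful to know when simple ones suffice.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let values be separating. Then (S1) is immediate. If~$q$ violates (S2), the priors $(1-r)[a]+rq$ are non-degenerate, and each interim valuation of agent~$i$ tends to~$v_i(a)$ as $r\to0$. This is a contradiction.

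Conversely, assume (S1) and suppose that values are not separating. There are non-degenerate priors~$p^k$ under which the largest distance between two interim valuations of an agent tends to zero. Along a subsequence, $p^k$ converges to a pooling prior, which is some~$[a]$. Since $\E_{p^k}[v_i]\to v_i(a)$, all interim valuations of agent~$i$ tend to~$v_i(a)$. Along a further subsequence, $p^k(\cdot\,|\,\theta\neq a)$ converges to a prior~$q$ with $q(a)=0$. Conditioning on $\theta\neq a$ does not change the beliefs of types $\theta_i\neq a_i$. So~$q$ violates (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expost}]
Multiplied by $\mu(\theta_i,m_i)$, the constraints~\eqref{eq:ob} are linear and homogeneous in~$\mu$. Each non-negative solution gives zero weight to $\{\varphi(m)\neq g(\theta)\}$. By Farkas' lemma, a non-negative combination of their coefficient vectors dominates the indicator of this set. Divide the multipliers by a large constant~$\kappa_0$ and assign the remaining weight to not deviating. This gives distributions $\alpha_i(m_i,\theta_i)\in\Delta(M_i)$ such that, for each $(\theta,m)$,
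\begin{equation}\label{eq:dual}
\sum_i\big[\pi_i(\varphi(\alpha_i(m_i,\theta_i),m_{-i})|\theta)-\pi_i(\varphi(m)|\theta)\big]\geq\frac{\one\{\varphi(m)\neq g(\theta)\}}{\kappa_0}.
\end{equation}
Let $\sigma_i(\theta_i)$ be a stationary distribution of the Markov chain $\alpha_i(\cdot,\theta_i)$. Integrate~\eqref{eq:dual} against $\prod_i\sigma_i(\theta_i)$. Each term on the left vanishes. This proves statement~1, for any choice of stationary distributions.

Fix~$\theta$ and~$i$. Let $u(m_i):=\pi_i(\varphi(m_i,\sigma_{-i}(\theta_{-i}))|\theta)$, and let~$\alpha$ be the transition matrix of $\alpha_i(\cdot,\theta_i)$. Integrating~\eqref{eq:dual} against $\sigma_{-i}(\theta_{-i})$ gives $u\leq\alpha u$, with strict inequality at each~$m_i$ for which $\varphi(m_i,\sigma_{-i}(\theta_{-i}))\neq g(\theta)$. Hence $\alpha u\leq\alpha^ku$ for each $k\geq1$. The Ces\`aro averages of~$\alpha^k$ converge to a matrix whose rows are stationary. By the previous paragraph, each such row yields~$g(\theta)$ against $\sigma_{-i}(\theta_{-i})$. So $\alpha u\leq\pi_i(g(\theta)|\theta)$, and statement~2 follows.
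\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $(M,\varphi)$ implement~$g$, and take~$\sigma$ from Lemma~\ref{lem:expost}. Against $\sigma_{-i}(\theta_{-i})$, a message in the support of $\sigma_i(\tau_i)$ yields $g(\tau_i,\theta_{-i})$. So~$g$ is EPIC and non-bossy. If it is strictly responsive, it is strictly EPIC.

We use the following observation twice. Let~$\beta$ be a profile of mixed messages with the same outcome~$y$ throughout its support. Let $O_i\subseteq V$ be the open set of valuations at which~$i$ strictly prefers~$y$ to each outcome $\varphi(m_i,\beta_{-i})\neq y$.
\begin{quote}
$(*)$ If, under a prior~$p$, all interim valuations of each agent~$i$ lie in~$O_i$, then $g=y$ on the product of the supports of the marginals of~$p$.
\end{quote}
Indeed, mix~$p$ with a small weight on the uniform distribution over this product. Interim valuations stay in the sets~$O_i$, so it is a BNE for all types to play~$\beta$.

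First, fix~$a$, let $\beta:=\sigma(a)$, and let~$q$ mimic~$a$. Lemma~\ref{lem:expost} at state $(\tau_i,a_{-i})$ shows that $v_i(\tau_i,a_{-i})\in O_i$ for each $\tau_i\in B_i(a)$. So each outcome $\varphi(m_i,\beta_{-i})\neq g(a)$ remains in $\LC_i(a)$ when $i$'s transfer is raised slightly. It follows that $v_i^q(\theta_i)\in O_i$ for each $\theta_i\notin B_i(a)$ with $q(\theta_i)>0$. Let~$p$ be proportional to
\[[a]+r\sum_i\ \sum_{\tau_i\in B_i(a)\setminus\{a_i\}}[(\tau_i,a_{-i})]+r^2q.\]
As $r\to0$, the interim valuation of each $\tau_i\in B_i(a)$ tends to $v_i(\tau_i,a_{-i})$. The other types have the same interim valuations as under~$q$. So $(*)$ applies for small~$r$. Since $q=[a]$ is always an admissible choice, $g$ is constant on~$B(a)$. Moreover, $g(\theta_i,a_{-i})=g(a)$ whenever $q(\theta_i)>0$, so $\supp(q)\subseteq B(a)$. Thus~$g$ is outcome-rectangular and mimic-proof.

Second, let~$g$ be strictly responsive. A prior as in (S2) mimics~$a$, so (S2) holds. Let~$p$ be pooling, and consider the one-state environment with valuations $w_i:=\E_p[v_i]$. If~$\nu$ is obedient there, $p\otimes\nu$ is obedient in the original environment. So, for any fixed $\theta\in\supp(p)$, the mechanism implements the outcome~$g(\theta)$ in the one-state environment. Lemma~\ref{lem:expost}, applied there, gives a profile~$\beta$ with $w_i\in O_i$ for each~$i$. By $(*)$, $g$ is constant on a product set that contains $\supp(p)$. By strict responsiveness, this set is a singleton. So (S1) holds.
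\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:audit}]
We may assume that $|\Theta|\geq2$. The map $v:=(v_i)_{i\in N}$ is one-to-one, since a prior on two states with the same image would be pooling. Let $d>0$ be the least distance between two points of $v(\Theta)$, and let $\beta:=\delta d^2/12$. For a prior~$p$, let
\[D(p):=\sum_i\E_p\|v_i(\theta)-\E_p[v_i]\|^2,\qquad J(p):=\sum_i\E_p\|v_i^p(\theta_i)-\E_p[v_i]\|^2.\]
Both functions are continuous on $\Delta(\Theta)$. By (S1), $J$ is positive on the compact set $\{D\geq\beta\}$. So there is $r\in(0,1)$ such that $J\geq r(D-\beta)$ everywhere. Let $\zeta:=r\beta/(3n)$. Choose $K\geq1$ with $(1-r)^K\max_\theta\|v(\theta)\|^2\leq\beta$. Choose a finite set $\mathcal G\subset V$ that comes within~$\sqrt\zeta$ of each convex combination of valuations.

In each round $k=1,\dots,K$, the agents simultaneously announce points $w_i^k\in\mathcal G$. A message~$\ell_i$ is a plan that specifies each announcement as a function of all announcements in earlier rounds. With~$x^0$ the uniform lottery, the outcome is
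\[x:=x^0+\sum_k\omega^k\sum_jw_j^k,\qquad t_i:=-\tfrac12\sum_k\omega^k\|w_i^k\|^2.\]
Round~$k$ contributes to $i$'s payoff $-\omega^k\|w_i^k-v_i(\theta)\|^2/2$, plus terms that do not involve~$w_i^k$. Choose $\omega\in(0,1)$ so small that~$x$ is always a lottery and, for each~$k$, the total contribution of the rounds after~$k$ varies by at most $\omega^k\zeta/2$. Let $\psi:=\omega^K\zeta/2$. Let $\hat\theta(\ell)$ be a state whose image under~$v$ is closest to $(w_i^K)_{i\in N}$.

Take~$\nu$ as in the statement. Let $\Delta_k:=\sum_i\E\|w_i^k-v_i(\theta)\|^2$, with $w_i^0:=0$. Fix $k\geq1$, and let~$p$ be the random posterior on~$\Theta$ given the announcements before round~$k$. Agent~$i$ can change its plan for round~$k$ so that it announces a point of~$\mathcal G$ closest to $v_i^p(\theta_i)$. This changes neither earlier rounds nor the others' announcements in round~$k$. Since the gain is at most~$\psi$,
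\[\E\|w_i^k-v_i(\theta)\|^2\leq\E\|v_i^p(\theta_i)-v_i(\theta)\|^2+3\zeta,\]
where rounding, later rounds, and~$\psi$ each account for one~$\zeta$. Since $w^{k-1}$ is a function of the earlier announcements, $\E[D(p)]\leq\Delta_{k-1}$. Summing over~$i$ gives
\[\Delta_k\leq\E[D(p)-J(p)]+r\beta\leq(1-r)\Delta_{k-1}+2r\beta.\]
Hence $\Delta_K\leq3\beta$. If $\hat\theta\neq\theta$, then $\|w^K-v(\theta)\|\geq d/2$. By Markov's inequality, this has probability at most $12\beta/d^2=\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Fix~$a$ with $B(a)\neq\Theta$. As the outcomes $y_i(\theta_i,a)$ range over $\LC_i(a)$, the sums in~\eqref{eq:test} form a convex subset of $\R^{\Theta\setminus B(a)}$. Suppose that it contains no strictly positive vector. By separation, there is a prior~$q$ on $\Theta\setminus B(a)$ under which each vector in the set has non-positive expectation. Setting all outcomes but one equal to~$g(a)$ shows that~$q$ mimics~$a$, a contradiction. So~\eqref{eq:test} holds for some outcomes in the sets $\LC_i(a)$.

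Replace each such outcome~$y$ with $(1-r)g(a)+ry$, for a common small $r>0$. This preserves~\eqref{eq:test}. For $\tau_i\notin B_i(a)$, the inequality that defines safety holds at~$g(a)$, by EPIC and non-bossiness, and so it holds at the new outcome. For $\tau_i\in B_i(a)$, it holds weakly. A small reduction in $i$'s transfer makes it strict and preserves~\eqref{eq:test}.
\end{proof}

\subsection*{The mechanism for a strictly EPIC SCF}

Assume (S1), and let~$f$ be strictly EPIC and mimic-proof. For each~$i$ and~$a_{-i}$, fix any finite set $Y_i(a_{-i})$ of outcomes that are safe for~$i$ at~$a_{-i}$ under~$f$ and that includes all the test outcomes $y_i(\theta_i,a)$ of~$f$. Let~$H$ bound all payoff differences between outcomes in these sets or in $f(\Theta)$. Let $s\in(0,H]$ be a lower bound on the margins in strict EPIC, in safety, and in~\eqref{eq:test}. Let $\rho:=s/(12nH)$.

Given $\delta\in(0,1)$, take the audit of Lemma~\ref{lem:audit}. That lemma remains true when~$\psi$ is reduced, so let $\psi\leq s/2$. Let $\varepsilon:=\psi\sqrt\delta$, and fix an integer $T\geq1/\varepsilon$. A message of agent~$i$ has four parts:
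\begin{enumerate}
\item a \emph{report} $a_i\in\Theta_i$;
\item either no claim, or a \emph{claim}, which is a function with $c_i(a_{-i})\in Y_i(a_{-i})\cup\{f(a_i,a_{-i})\}$ for each~$a_{-i}$;
\item betting decisions $b_i^1,\dots,b_i^T\in\{0,1\}$, where $b_i^k=1$ is a \emph{bet in round~$k$};
\item a message~$\ell_i$ for the audit.
\end{enumerate}
Let $C_i$, $C_{-i}$, and~$C$ be the indicators of a claim by~$i$, by some agent other than~$i$, and by some agent. Let~$U^k$ indicate that nobody bets in rounds $1,\dots,k$. Let $U^k_{-i}$ indicate the same for the agents other than~$i$. Both equal one for $k=0$. Let
\[W:=\frac1T\sum_{k=1}^TU^k.\]
Let $\bar c_j:=c_j(a_{-j})$ if~$j$ makes a claim, and $\bar c_j:=f(a)$ otherwise. The outcome is
\[W\cdot\frac1n\sum_j\bar c_j+(1-W)\varphi^0(\ell),\]
with the following additional transfer to each agent~$i$:
\[-\varepsilon C_i-\psi(1-W)\one\{a_i\neq\hat\theta_i(\ell)\}+R\sum_{k=1}^Tb_i^kU_{-i}^{k-1}(C_{-i}-2\rho).\]
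The three terms are the \emph{fee}, the \emph{fine}, and the return on bets. Choose~$R>0$ so that~$\rho R$ bounds all payoff differences in the mechanism when the return on bets is left out.

A message is \emph{plain} if it has no claim and no bet, and \emph{truthful} if $a_i=\theta_i$. If all messages are plain, the outcome is~$f(a)$. A distribution is \emph{nearly obedient} if~\eqref{eq:ob} holds for deviations that keep the report, and holds with~$\varepsilon$ on the right side for deviations that change it.

\begin{lemma}\label{lem:core}
If~$\delta$ is small enough, in terms of $n$, $H$, and~$s$ only, then all messages are plain and truthful on the support of each nearly obedient distribution.
\end{lemma}

\begin{proof}
Fix a nearly obedient distribution. Let $\Lambda_i:=\one\{a_i\neq\theta_i\}$ and $\Lambda:=\one\{a\neq\theta\}$. Let $\lambda:=\E[\Lambda]$ and $F:=\E[1-W]$. Constants in $O(\cdot)$ depend only on $n$, $H$, and~$s$.

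\emph{Step 1: bets.} Changing~$b_i^k$ affects $i$'s payoff only when $U_{-i}^{k-1}=1$. Apart from the return on that bet, the effect is at most~$\rho R$. Hence
\begin{align}
\E_i[U_{-i}^{k-1}C_{-i}]&\leq3\rho\,\E_i[U_{-i}^{k-1}]\quad\text{if }b_i^k=0,\label{eq:nobet}\\
\E_i[U_{-i}^{k-1}C_{-i}]&\geq\rho\,\E_i[U_{-i}^{k-1}]\quad\text{if }b_i^k=1.\label{eq:bet}
\end{align}
For each~$k$, we have $\E_i[U^kC_{-i}]\leq3\rho\,\E_i[U^{k-1}]$. Indeed, the left side is zero if~$i$ bets in one of the first~$k$ rounds, and otherwise~\eqref{eq:nobet} applies. Average over~$k$ and use $\frac1T\sum_kU^{k-1}\leq W+1/T$. Since $3\rho\leq1/2$, we obtain the first of the following inequalities, and the second by rearranging it:
\begin{align}
\E_i[WC_{-i}]&\leq3\rho\,\E_i[W]+\varepsilon,\label{eq:a}\\
\E_i[WC_{-i}]&\leq6\rho\,\E_i[W(1-C_{-i})]+2\varepsilon.\label{eq:b}
\end{align}
Applying~\eqref{eq:bet} to the messages whose first bet is in round~$k$ gives $\rho\,\E[b_i^kU^{k-1}]\leq\E[b_i^kU^{k-1}C]$. Also, $1-W\leq\sum_i\sum_kb_i^kU^{k-1}$, and each inner sum is at most one. So
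\begin{equation}\label{eq:F}
F\leq(n/\rho)\,\E[C].
\end{equation}

\emph{Step 2: claims.} When $a=\theta$, a claimed outcome is no better for the claimant than~$f(a)$. Dropping a claim saves the fee and changes neither~$W$ nor the return on the agent's own bets. So $\varepsilon\leq H\,\E_i[W\Lambda]$ when $C_i=1$. Together with~\eqref{eq:F}, this gives
\begin{equation}\label{eq:claims}
\E[C]=O(\E[W\Lambda]/\varepsilon),\qquad F=O(\E[W\Lambda]/\varepsilon).
\end{equation}

\emph{Step 3: liars who make no claim.} Let $Q_i:=\Lambda_i(1-C_i)$. An agent with $Q_i=1$ could claim its test outcomes $y_i(\theta_i,a)$, so $\E_i[WG_i(\theta,a)]\leq n\varepsilon$. By~\eqref{eq:b},
\[\E_i[W(1-C_{-i})G_i(\theta,a)]\leq6\rho H\,\E_i[W(1-C_{-i})]+(n+2H)\varepsilon.\]
Multiply by~$Q_i$, take expectations, and sum over~$i$. Note that $Q_i(1-C_{-i})=\Lambda_i(1-C)$. With $X:=\E[W(1-C)\Lambda]$, inequality~\eqref{eq:test} yields
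\[sX\leq6n\rho HX+O(\varepsilon\lambda)=sX/2+O(\varepsilon\lambda).\]
So $X=O(\varepsilon\lambda)$. Using~\eqref{eq:b} again,
\begin{equation}\label{eq:quiet}
\E[WQ_i]\leq(1+6\rho)X+2\varepsilon\lambda=O(\varepsilon\lambda).
\end{equation}

\emph{Step 4: the audit.} Let $I:=\one\{\hat\theta(\ell)\neq\theta\}$. If $F>0$, let~$\nu$ be the distribution of $(\theta,\ell)$ after reweighting by $(1-W)/F$. Message~$\ell_i$ affects $i$'s payoff only through $(1-W)\varphi^0(\ell)$ and the fine, which is at most $\psi(1-W)$. So~$\nu$ satisfies the hypothesis of Lemma~\ref{lem:audit}. Hence
\begin{equation}\label{eq:err}
\E[(1-W)I]\leq\delta F.
\end{equation}
This also holds if $F=0$.

\emph{Step 5: all liars.} Let an agent with $\Lambda_i=1$ switch to a truthful report and no claim, keeping its bets and~$\ell_i$. If the others are truthful and make no claim, its payoff from $\frac1n\sum_j\bar c_j$ rises by at least~$s$, by strict EPIC and safety. Otherwise $C_{-i}+\sum_{j\neq i}Q_j\geq1$, and this payoff falls by at most~$H$. Its fine falls by at least $\psi(1-W)(1-2I)$. So
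\[\E_i\Big[W\Big(s-2HC_{-i}-2H\sum_{j\neq i}Q_j\Big)\Big]+\psi\,\E_i[(1-W)(1-2I)]\leq\varepsilon.\]
Multiply by~$\Lambda_i$, take expectations, and sum over~$i$. By \eqref{eq:a}, \eqref{eq:quiet}, and~\eqref{eq:err}, and since $6\rho H\leq s/2$,
\begin{equation}\label{eq:main}
\frac s2\,\E[W\Lambda]+\psi\,\E[(1-W)\Lambda]=O(\varepsilon\lambda+\psi\delta F).
\end{equation}

\emph{Step 6: conclusion.} The left side of~\eqref{eq:main} is at least~$\psi\lambda$. By~\eqref{eq:claims}, it is also at least a positive constant times~$\varepsilon F$. Since $\varepsilon=\psi\sqrt\delta$, there is~$\kappa$, depending only on $n$, $H$, and~$s$, such that
\[\lambda\leq\kappa(\sqrt\delta\,\lambda+\delta F),\qquad F\leq\kappa(\lambda+\sqrt\delta\,F).\]
Let $\kappa\sqrt\delta\leq1/3$. Then $F\leq\frac32\kappa\lambda$ and $\lambda\leq\frac32\kappa\delta F\leq\lambda/4$. So $\lambda=F=0$, and there are no lies and no bets. By~\eqref{eq:claims}, there are no claims.
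\end{proof}

\subsection*{The remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Let~$g$ have the four properties. If $\theta\in B(a)$, the outcome-rectangular property gives $B(a)\subseteq B(\theta)$. Then $a\in B(\theta)$, so the two sets are equal. The sets~$B(a)$ thus partition~$\Theta$ into product sets $B=\prod_iB_i$, which we call \emph{cells}. Let $y_i$ and~$G_i$ be the test outcomes and gains of~$g$. Choose $\zeta>0$ such that each sum in~\eqref{eq:test} exceeds~$n^2\zeta$.

Take an interior and strictly EPIC SCF~$h$. Lowering its transfers by a constant, assume that $\pi_i(h(\theta)|\theta)\leq\pi_i(g(\theta)|\theta)$ for each~$i$ and~$\theta$. Let $f:=(1-\eta)g+\eta h$. Choose $\eta>0$ so small that the test outcomes of~$g$ are safe under~$f$, and the payoffs from~$f(a)$ and~$g(a)$ always differ by at most~$\zeta/4$. The SCF~$f$ is interior and strictly EPIC. By (S2) it is mimic-proof, as shown in the first paragraph of the proof of Corollary~\ref{cor:dich}.

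Let $(M',\varphi')$ be the mechanism of Lemma~\ref{lem:core} for~$f$, with the test outcomes of~$g$ included in the sets $Y_i(a_{-i})$ and with $\varepsilon\leq\zeta/4$. Let~$A$ bound all payoff differences among the outcomes of~$\varphi'$, those of~$g$, and the test outcomes. Choose $\xi\in(0,1)$ with $\xi A\leq\zeta/4$, and let $\chi:=\xi\varepsilon/3$.

In the new mechanism, agent~$i$ sends a type~$a_i$, a set of cells that it \emph{appeals}, a message $m_i'\in M_i'$, and a message $m_i^B\in M_i'$ for each cell~$B$. Let $B:=B(a)$, and let~$P$ be the set of agents who appeal~$B$. The outcome is
\[
\begin{cases}
g(a)&\text{if }P=\emptyset,\\
\xi\varphi'(m')+(1-\xi)\varphi'(m_j^B,m'_{-j})&\text{if }P=\{j\},\\
\varphi'(m')&\text{if }|P|\geq2.
\end{cases}
\]
The messages in~$M'_j$ that appear in this formula are \emph{active}. If $P\neq\emptyset$, each agent~$i$ also
\begin{enumerate}
\item pays~$2\chi$ if the report in~$m_i'$ differs from~$a_i$;
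\item pays~$\chi$ if $i\in P$ and the report in~$m_i'$ belongs to~$B_i$;
\item receives a reward~$2A$, unless each active message of each $j\neq i$ is plain and has report~$a_j$.
\end{enumerate}
Fix an obedient distribution. The claims below hold with probability one.

\emph{Step 1: if $P\neq\emptyset$, all active messages are plain and truthful.} Suppose that $P\neq\emptyset$ has positive probability. Regard the weights~$\xi$ and $1-\xi$ as a coin toss that selects the profile passed to~$\varphi'$. Let~$\nu$ be the distribution of the state and this profile, conditional on $P\neq\emptyset$. Changing~$m_i^B$ affects $i$'s payoff only through~$\varphi'$. The same holds for a change of~$m_i'$ that keeps its report. Any other change of~$m_i'$ alters $i$'s additional transfers by at most $3\chi=\xi\varepsilon$, and only when $P\neq\emptyset$. In that event, $m_i'$ is passed to~$\varphi'$ with probability at least~$\xi$. So the constraints of near obedience hold conditional on $i$'s type, its whole message, and the component that is passed. Averaging shows that~$\nu$ is nearly obedient, and Lemma~\ref{lem:core} applies.

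Thus, if $P\neq\emptyset$, the outcome before additional transfers is~$f(\theta)$, and~$i$ is rewarded exactly when $a_{-i}\neq\theta_{-i}$.

\emph{Step 2: if $P=\emptyset$, then $\theta\in B(a)$.} Fix a cell~$B$. Consider an agent with $a_i\in B_i$ and $\theta_i\notin B_i$ who does not appeal~$B$. Let it deviate by appealing~$B$, with a message~$m_i^B$ that reports~$a_i$, has no bets, and claims $y_i(\theta_i,a)$ at each $a_{-i}\in B_{-i}$.

If $B(a)\neq B$, nothing changes. If $B(a)=B$ and another agent appeals, $i$'s payoff does not change, by Step~1. If $B(a)=B$ and no other agent appeals, $i$ gains at least $G_i(\theta,a)/n-\zeta$. Indeed, if it is rewarded, it gains at least $A-3\chi$. If it is not, $\varphi'(m_i^B,m'_{-i})$ is $\frac1ny_i(\theta_i,a)+\frac{n-1}nf(a)$ less the fee. The difference between~$f$ and~$g$, the fee, the coin toss, and the additional payments each cost at most~$\zeta/4$. By obedience,
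\[\E\big[\one\{B(a)=B,\ P=\emptyset,\ \theta_i\notin B_i\}\,(G_i(\theta,a)/n-\zeta)\big]\leq0.\]
Sum over~$i$. By the choice of~$\zeta$, the resulting integrand is positive on the event $\{B(a)=B,\ P=\emptyset,\ \theta\notin B\}$ and zero elsewhere. So this event is null.

\emph{Step 3: if $P\neq\emptyset$, then $a=\theta$.} Suppose that an agent with $a_i\neq\theta_i$ assigns positive probability to $P\neq\emptyset$. By Step~1, its message~$m_i'$ is plain and truthful. Let it replace~$a_i$ with~$\theta_i$. For each cell~$B'$ with $a_i\notin B_i'$, let it also appeal~$B'$ and set $m_i^{B'}:=m_i'$.

If $\theta_i\in B_i(a)$, the cell and~$P$ do not change. The agent gains~$2\chi$ if $P\neq\emptyset$, and nothing changes otherwise. If $\theta_i\notin B_i(a)$, then $P\neq\emptyset$ by Step~2, so all messages in~$m'$ are plain and truthful. The new cell~$B'$ has $a_i\notin B_i'$, so~$i$ appeals it. The outcome before additional transfers is still~$f(\theta)$, and $i$'s reward is unchanged. It saves~$2\chi$ and pays at most~$\chi$ more. The deviation is thus strictly profitable, a contradiction.

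\emph{Step 4: $P=\emptyset$.} Suppose that agent~$i$ appeals a cell~$B$ and assigns positive probability to $B(a)=B$. In this event $a=\theta$, by Step~3, so~$i$ obtains $\pi_i(f(\theta)|\theta)-\chi$. Let it withdraw this appeal, which matters only in this event. If no other agent appeals, the outcome is~$g(\theta)$, which is at least as good as~$f(\theta)$. If two or more do, it is~$f(\theta)$. If exactly one does, either the outcome is~$f(\theta)$ or~$i$ receives a reward that exceeds any loss. So~$i$ gains at least~$\chi$ in each case, a contradiction.

By Steps 2 and~4, the outcome is $g(a)=g(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
(1) By Corollary~\ref{cor:char}, it is enough to show that a strictly EPIC SCF~$g$ is mimic-proof when values are separating. Let~$q$ mimic~$a$, and let $\theta_i\neq a_i$ have positive probability. Let~$w$ be the lottery of $g(\theta_i,a_{-i})$ minus that of~$g(a)$. Adding two incentive constraints gives $(v_i(\theta_i,a_{-i})-v_i(a))\cdot w>0$. Adding~$w$ to the lottery of~$g(a)$ at price $v_i(a)\cdot w$ gives an outcome in $\LC_i(a)$, so $(v_i^q(\theta_i)-v_i(a))\cdot w\leq0$.

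All valuations of agent~$i$ lie on a line. So adding a suitable non-negative mass to~$q$ at $(\theta_i,a_{-i})$ brings the interim valuation of~$\theta_i$ to~$v_i(a)$. This does not affect any other type $\theta_j\neq a_j$. Do this for each such type and normalize. By (S2), the result is~$[a]$. So $q=[a]$.

(2) Let~$p$ be pooling, and draw~$\theta$ and~$\tau$ independently from~$p$. The expectation of the sum in~\eqref{eq:mono} is $2\sum_i\omega_i\operatorname{Cov}(\theta_i,u_i)=0$. So~$p$ is degenerate. If~$q$ is as in (S2), set $\tau=a$ and draw~$\theta$ from~$q$. The expectation is again zero, so $q=[a]$.

(3) With unit weights and $z:=\theta-\tau$, the sum in~\eqref{eq:mono} is $(1-\gamma)\sum_iz_i^2+\gamma(\sum_iz_i)^2$. This form is positive definite on the stated interval. Outside the interval there are non-degenerate pooling priors. If $\gamma\geq1$, set $\theta_j=0$ for $j>2$. Let $\theta_1$ and~$\theta_2$ be uniform on $\{0,1\}$, opposite with probability~$1/\gamma$ and independent otherwise. If $\gamma\leq-1/(n-1)$, let all types be uniform on $\{0,1\}$, identical with probability $1/((n-1)|\gamma|)$ and independent otherwise. In both cases $\E[u_i|\theta_i]$ does not depend on~$\theta_i$.
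\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By Theorem~\ref{thm:nec}, Lemma~\ref{lem:core} applies to $f=g$. Let $(M',\varphi')$ be its mechanism. Fix $\eta\in(0,1)$ and an integer $L>H/(\eta\varepsilon)$. Agent~$i$ sends $m_i'\in M_i'$, with report~$a_i$, and further reports $a_i^1,\dots,a_i^L$. The outcome is $\eta\varphi'(m')+\frac{1-\eta}L\sum_lg(a^l)$. At the first~$l$ with $a^l\neq a$, if there is one, each agent with $a_i^l\neq a_i$ pays a penalty~$\eta\varepsilon$.

Under an obedient distribution, the distribution of $(\theta,m')$ is nearly obedient. So $a=\theta$ and $\varphi'(m')=g(\theta)$. Suppose that~$l$ is the least index such that $a^l\neq\theta$ with positive probability. An agent with $a_i^l\neq\theta_i$ is sure to pay the penalty. Let it correct~$a_i^l$. If another agent lies at~$l$, it saves~$\eta\varepsilon$ and loses at most~$H/L$. Otherwise it gains by strict EPIC, and its penalty does not rise. This contradicts obedience, so the mechanism implements~$g$. Since $\varphi'$ does not depend on~$\eta$, the bound on transfers holds for small~$\eta$.
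\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aaronson, S., 2005. The complexity of agreement. \emph{Proceedings of the 37th ACM Symposium on Theory of Computing}.

Abreu, D., Matsushima, H., 1992. Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60.

Adachi, T., 2014. Robust and secure implementation: equivalence theorems. \emph{Games and Economic Behavior} 86.

Artemov, G., Kunimoto, T., Serrano, R., 2013. Robust virtual implementation: toward a reinterpretation of the Wilson doctrine. \emph{Journal of Economic Theory} 148.

Banerjee, S., Chen, Y.-C., Sun, Y., 2025. Correlated equilibrium implementation: navigating toward social optima with learning dynamics. arXiv:2506.03528.

Bergemann, D., Morris, S., 2008. The role of the common prior in robust implementation. \emph{Journal of the European Economic Association} 6.

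Bergemann, D., Morris, S., 2009a. Robust implementation in direct mechanisms. \emph{Review of Economic Studies} 76.

Bergemann, D., Morris, S., 2009b. Robust virtual implementation. \emph{Theoretical Economics} 4.

Bergemann, D., Morris, S., 2011. Robust implementation in general mechanisms. \emph{Games and Economic Behavior} 71.

DeMarzo, P., Skiadas, C., 1999. On the uniqueness of fully informative rational expectations equilibria. \emph{Economic Theory} 13.

Forges, F., 1993. Five legitimate definitions of correlated equilibrium in games with incomplete information. \emph{Theory and Decision} 35.

Geanakoplos, J., Polemarchakis, H., 1982. We can't disagree forever. \emph{Journal of Economic Theory} 28.

Hart, S., Mas-Colell, A., 2000. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68.

Hart, S., Schmeidler, D., 1989. Existence of correlated equilibria. \emph{Mathematics of Operations Research} 14.

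Kajii, A., Morris, S., 1997. The robustness of equilibria to incomplete information. \emph{Econometrica} 65.

Maskin, E., 1999. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66.

M\"uller, C., 2016. Robust virtual implementation under common strong belief in rationality. \emph{Journal of Economic Theory} 162.

Myerson, R., 1997. Dual reduction and elementary games. \emph{Games and Economic Behavior} 21.

Nau, R., McCardle, K., 1990. Coherent behavior in noncooperative games. \emph{Journal of Economic Theory} 50.

Oll\'ar, M., Penta, A., 2017. Full implementation and belief restrictions. \emph{American Economic Review} 107.

Oll\'ar, M., Penta, A., 2023. A network solution to robust implementation: the case of identical but unknown distributions. \emph{Review of Economic Studies} 90.

Ostrovsky, M., 2012. Information aggregation in dynamic markets with strategic traders. \emph{Econometrica} 80.

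Rosen, J.B., 1965. Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica} 33.

Saijo, T., Sj\"ostr\"om, T., Yamato, T., 2007. Secure implementation. \emph{Theoretical Economics} 2.

Velez, R.A., Brown, A.L., 2019. Robust implementation in approximate payoff-monotone equilibrium. arXiv:1907.12408, revised version.

Viossat, Y., 2008. Is having a unique equilibrium robust? \emph{Journal of Mathematical Economics} 44.
\endgroup

\end{document}
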